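\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}

\title{Elementary counterexamples to the Complement Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Poloni's theorem that, for every $n\geq3$, the complement of an irreducible hypersurface of $\C^n$ determines neither its isomorphism class, nor its smoothness, nor its embedding. All isomorphisms between complements come from rescaling along the orbits of a $\C^*$-action, and no classification result is needed to tell the hypersurfaces apart.
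\end{abstract}

\maketitle

\section{Introduction}

In his Bourbaki talk on affine $n$-space \cite{Kraft}, Kraft raised the following question, which he called the Complement Problem.
\begin{quote}
Is an irreducible hypersurface $H\subset\C^n$ determined, up to isomorphism, by the variety $\C^n\setminus H$?
\end{quote}
Here and below, varieties and morphisms are algebraic. The same question can be asked in projective space, where the answer is negative by work of Blanc \cite{Blanc} for $\PP^2$ and of Blanc, Poloni and van Santen \cite{BPS} in higher dimensions.

The first affine counterexamples are due to Poloni. Our aim is to give a simpler proof of his result, which reads as follows.

\begin{thm}[{\cite[Theorem 1.1]{Poloni}}]\label{main-thm}
Let $n\geq3$. Each of the following situations occurs for some irreducible hypersurfaces $H_1,H_2\subset\C^n$ with $\C^n\setminus H_1\simeq\C^n\setminus H_2$.
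\begin{enumerate}
\item Both are smooth, and $H_1\not\simeq H_2$.
\item $H_1$ is smooth and $H_2$ is singular.
\item $H_1\simeq H_2$, but no automorphism of $\C^n$ sends $H_1$ onto $H_2$.
\end{enumerate}
\end{thm}

In \cite{Poloni}, assertions (1) and (3) depend on two classifications of a family of generalized Danielewski hypersurfaces, one up to isomorphism and one up to automorphisms of $\C^n$ \cite[Propositions 2.5 and 3.2]{Poloni-stable}. Blanc, Furter and Hemmig \cite{BFH} later constructed counterexamples in $\C^2$, by means of blow-ups of $\PP^2$, and deduced (1) by passing to cylinders. They also proved the analogue of (3) for $n=2$, and showed that (2) cannot occur in the plane.

Our proof uses none of these results. It rests on one observation: if two functions $a,b$ have weight $\pm1$ for a $\C^*$-action, then the sets $\{a=1,\,b\neq0\}$ and $\{b=1,\,a\neq0\}$ are isomorphic, because they parametrize the same orbits. The main simplification is the new pair that this produces for (1), namely
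\[(1+xy)^2z=x\qquad\text{and}\qquad(1+x^2z)y=x.\]
These hypersurfaces are isomorphic to open subsets of $\C^{n-1}$, and one distinguishes them by differentiating their invertible functions.

The other ingredients have the following origins. For (2) we keep Poloni's pair, whose treatment in \cite{Poloni} was already elementary; the observation above merely replaces the computation with rational maps. For (3) we take cylinders over curves of the kind used for \cite[Theorem 2]{BFH} and compare the special fibers of their equations, a standard idea (see e.g.\ \cite{SY}). The curves of \cite{BFH} also suggested our construction for (1). Finally, the rescaling is nothing but the usual change of chart in a weighted projective space. Such rescalings, together with invertible functions, were applied to the Laurent Cancellation Problem by Dubouloz and Poloni \cite{DP}.

\section{Preliminaries}

Let $\C^*$ act on a variety $Z$. A regular function $f$ on $Z$ has \emph{weight} $k$ if $f(\lambda\cdot p)=\lambda^kf(p)$ for all $\lambda\in\C^*$ and $p\in Z$. Our actions will all be diagonal, and we specify them by the weights of the coordinates.

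\begin{notation}
Given regular functions $a,b$ on $Z$, we write $A=\{a=1\}\subset Z$ and $B=\{b=1\}\subset Z$.
\end{notation}

\begin{lemma}\label{rescaling}
If $a$ has weight $1$ and $b$ has weight $\varepsilon=\pm1$, then
\[A\setminus\{b=0\}\simeq B\setminus\{a=0\}.\]
\end{lemma}

\begin{proof}
Every orbit in $\{ab\neq0\}$ meets each of $A$ and $B$ exactly once: the orbit of $p$ meets $A$ at $a(p)^{-1}\cdot p$ and $B$ at $b(p)^{-\varepsilon}\cdot p$. Hence $p\mapsto b(p)^{-\varepsilon}\cdot p$ is the desired isomorphism, with inverse $p\mapsto a(p)^{-1}\cdot p$.
\end{proof}

Whenever $A$ and $B$ are affine spaces, we thus get two hypersurfaces with isomorphic complements. In the proof of Theorem \ref{main-thm}, each equation will have degree one in some variable, so that the next remark applies.

\begin{remark}\label{linear}
Let $f\neq0$ and $g$ be polynomials not involving the variable $t$. In any factorization of $ft+g$ into two factors, one of them is free of $t$. So $ft+g$ is irreducible if and only if $f$ and $g$ have no nonconstant common factor. If they have no common zero, then $\{ft+g=0\}$ is the graph of $-g/f$ over $\{f\neq0\}$. It is then isomorphic to this open set, and in particular smooth and irreducible.
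\end{remark}

\section{Explicit examples}

We fix $n\geq3$ and denote the first three coordinates of $\C^n$ by $x,y,z$. Variables that occur in neither equation of a pair can be ignored when we construct an isomorphism between the complements, since we may extend it by the identity. All other assertions are proved directly in $\C^n$.

We begin with assertion (1) of Theorem \ref{main-thm}.

\begin{proposition}\label{example1}
The hypersurfaces
\[H_1=\{(1+xy)^2z=x\}\qquad\text{and}\qquad H_2=\{(1+x^2z)y=x\}\]
of $\C^n$ are smooth, irreducible and nonisomorphic, and $\C^n\setminus H_1\simeq\C^n\setminus H_2$.
\end{proposition}

\begin{proof}
Give the coordinates $(u,v,y,z)$ of $Z=\C^4$ the weights $(1,1,0,-1)$. Then
\[a=u-vy\qquad\text{and}\qquad b=v-u^2z\]
have weight $1$. The graph $A=\{u=1+vy\}$ is a copy of $\C^3$ with coordinates $(v,y,z)$, on which $b=v-(1+vy)^2z$. The graph $B=\{v=1+u^2z\}$ is a copy of $\C^3$ with coordinates $(u,y,z)$, on which $a=u-(1+u^2z)y$. Renaming the first coordinate $x$ in both cases, we see from Lemma \ref{rescaling} that the complements are isomorphic.

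By Remark \ref{linear}, $H_1$ and $H_2$ are isomorphic to the open subsets
\[U_1=\{1+xy\neq0\}\qquad\text{and}\qquad U_2=\{1+x^2z\neq0\}\]
of $\C^{n-1}$. On $U_2$, the nonconstant invertible function $1+x^2z$ has a differential that vanishes along the hypersurface $\{x=0\}$. There is no such function on $U_1$. Indeed, as $1+xy$ is irreducible, a nonconstant invertible function on $U_1$ equals $\lambda(1+xy)^k$ with $\lambda\in\C^*$ and $k\in\mathbb Z\setminus\{0\}$. Its differential
\[\lambda k(1+xy)^{k-1}(y\,dx+x\,dy)\]
vanishes only on $\{x=y=0\}$, which has codimension two. Hence $U_1\not\simeq U_2$.
\end{proof}

\begin{remark}
With $P=x-(1+xy)^2z$ and $Q=x-(1+x^2z)y$, the isomorphism between the complements and its inverse are
\[(x,y,z)\mapsto\left(\frac{1+xy}{P},\,y,\,Pz\right)\qquad\text{and}\qquad(x,y,z)\mapsto\left(\frac{1+x^2z}{Q},\,y,\,Qz\right).\]
\end{remark}

For assertion (2) we apply the same lemma to a singular variety $Z$. The resulting pair is that of \cite{Poloni}.

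\begin{proposition}\label{example2}
The hypersurfaces
\[H'_1=\{x^2y+z^2+x=0\}\qquad\text{and}\qquad H'_2=\{x^2y+(1+x)z^2=0\}\]
of $\C^n$ are irreducible and have isomorphic complements. The first is smooth and the second is singular.
\end{proposition}

\begin{proof}
Give the coordinates $(a,b,x,y,z)$ of $\C^5$ the weights $(1,-1,-1,2,0)$. This action preserves
\[Z=\{ab=x^2y+z^2+ax\}.\]
Here $A$ is a copy of $\C^3$ with coordinates $(x,y,z)$, on which $b=x^2y+z^2+x$, while $B$ is the hypersurface $\{(1-x)a-x^2y=z^2\}$ of $\C^4$. Replace the coordinates $a,y$ of this $\C^4$ by
\[s=(1-x)a-x^2y,\qquad y'=a+(1+x)y.\]
This substitution has determinant $1$ over $\C[x]$, and $a=(1+x)s+x^2y'$. So $B=\{s=z^2\}$ is a copy of $\C^3$ with coordinates $(x,y',z)$, on which $a=x^2y'+(1+x)z^2$. By Lemma \ref{rescaling}, the complements are isomorphic.

Both equations are irreducible by Remark \ref{linear}. The partial derivatives $2xy+1$ and $x^2$ of the first have no common zero, whereas the second vanishes to order two at the origin.
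\end{proof}

The next proposition gives assertion (3), with smooth hypersurfaces, and so completes the proof of Theorem \ref{main-thm}.

\begin{proposition}\label{example3}
Let $h=1-y-y^3$. The hypersurfaces
\[H''_1=\{hx=1+y^2\}\qquad\text{and}\qquad H''_2=\{hx=y\}\]
of $\C^n$ are smooth, irreducible and isomorphic, and they have isomorphic complements. No automorphism of $\C^n$ sends one onto the other.
\end{proposition}

\begin{proof}
Put $P=hx-(1+y^2)$ and $Q=hx-y$. Give the coordinates $(u,v,y)$ of $Z=\C^3$ the weights $(1,1,0)$, and let
\[a=u-vy\qquad\text{and}\qquad b=v-u(1+y^2).\]
Then $A$ is a plane with coordinates $(v,y)$, on which $b=P(v,y)$, and $B$ is a plane with coordinates $(u,y)$, on which $a=Q(u,y)$. By Lemma \ref{rescaling}, the complements are isomorphic. Since $h+y(1+y^2)=1$, Remark \ref{linear} shows that $P$ and $Q$ are irreducible and that both hypersurfaces are isomorphic to $\{h\neq0\}\subset\C^{n-1}$.

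The roots $r_1,r_2,r_3$ of $h$ are distinct, the discriminant being $-31$, and they satisfy
\[1+r_i^2=r_i^{-1},\qquad r_1+r_2+r_3=0,\qquad r_1^{-1}+r_2^{-1}+r_3^{-1}=1.\]
Let $c\in\C$. By Remark \ref{linear}, $P+c$ is reducible exactly when $c$ is one of the $r_i^{-1}$, and $Q+c$ is reducible exactly when $c$ is one of the $r_i$.

Suppose that an automorphism $\varphi$ of $\C^n$ sends $H''_1$ onto $H''_2$. Then $Q\circ\varphi=\lambda P$ for some $\lambda\in\C^*$, so $(Q+\lambda c)\circ\varphi=\lambda(P+c)$ for all $c$. As $\varphi$ preserves reducibility,
\[\{r_1,r_2,r_3\}=\{\lambda r_1^{-1},\lambda r_2^{-1},\lambda r_3^{-1}\}.\]
Summing the elements of each set gives $0=\lambda$, a contradiction.
\end{proof}

Although the theorem does not require it, we note in closing that Lemma \ref{rescaling} also yields, without any blow-up, the negative answer for $n=2$ of \cite[Theorem 3]{BFH} over $\C$.

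\begin{remark}
Give the coordinates $(u,v,y)$ of $Z=\C^3$ the weights $(1,1,-1)$, and let
\[a=u-v^2y\qquad\text{and}\qquad b=v-u-u^2y.\]
Both $A$ and $B$ are graphs over $\C^2$, so $C_1=A\cap\{b=0\}$ and $C_2=B\cap\{a=0\}$ are plane curves with isomorphic complements. In terms of $t=uy$, the equations of $C_1$ are $v=u(1+t)$ and $u(1-t(1+t)^2)=1$. In terms of $t=vy$, those of $C_2$ are $u=vt$ and $v(1-t-t^3)=1$. In each case we can solve for $u,v,y$, and $t$ defines an isomorphism
\[C_1\simeq\C\setminus\{t^3+2t^2+t-1=0\},\qquad C_2\simeq\C\setminus\{t^3+t-1=0\}.\]
An isomorphism $C_1\simeq C_2$ would extend to an automorphism of $\PP^1$ matching the two sets of four missing points. This is impossible, because the double covers of $\PP^1$ branched over these sets have $j$-invariants $-256/31$ and $6912/31$, respectively. We claim no novelty for the curves themselves: they have the same degree, $7$, and the same isomorphism types as one of the pairs constructed in \cite{BFH}.
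\end{remark}

\end{document}
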